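\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\bG}{{\boldsymbol{G}}}
\newcommand{\bT}{{\boldsymbol{T}}}
\newcommand{\bU}{{\boldsymbol{U}}}
\newcommand{\bW}{{\boldsymbol{W}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dw}{\dot{w}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{abs}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{table}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

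\title[On the normalisation of cuspidal character sheaves]{On the
normalisation of cuspidal unipotent character sheaves in types $G_2$,
$F_4$, $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 20G40}
\keywords{Groups of Lie type, almost characters, character sheaves,
Bruhat cells}

\begin{abstract}
We give a short proof of Geck's theorem on the scalars which relate
almost characters to cuspidal unipotent character sheaves in types
$G_2$, $F_4$, $E_6$ and $E_7$. One argument covers all these sheaves in
all characteristics: the scalar is $1$ whenever the base point is taken
in a suitable Bruhat cell. No Green function has to be evaluated, and
the calculations can be done by hand.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

Let $\bG$ be a simple algebraic group over $\overline{\F}_p$, with
Frobenius map $F$ relative to an $\F_q$-structure. Lusztig's approach to
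the character table of $\bG^F$ rests on a comparison between almost
characters and characteristic functions of character sheaves. Consider
an $F$-stable cuspidal unipotent character sheaf. It lives on a single
conjugacy class $\Sigma$, and each base point $g_1\in\Sigma^F$ gives it a
normalised characteristic function $\chi_{g_1,\psi}$. By Shoji's theorem
\cite{Sh2}, we have $R_x=\zeta\chi_{g_1,\psi}$ for a certain almost
character $R_x$ and a scalar $\zeta$ of absolute value~$1$. To obtain
character values, one has to specify $g_1$ and find~$\zeta$.

For the types $G_2$, $F_4$, $E_6$, $E_7$, this task was completed by Geck
\cite{Ge2}, who showed that $g_1$ can always be chosen such that
$\zeta=1$. His proof takes the sheaves in turn. It evaluates
Deligne--Lusztig characters on $\Sigma^F$ by computer, and then uses
congruences, power maps or a Hecke algebra identity, as the case
requires. Type $G_2$ is read off from the known character tables, and
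several cases in small characteristic are taken from \cite{MS},
\cite{Ge1}, \cite{He1}, \cite{He2}. Here we obtain all cases at once, in
the following form (see Theorem~\ref{main}).

\smallskip
\textit{Let $\bG$ be of type $G_2$, $F_4$, $E_6$ (split or not) or $E_7$,
with $p$ and $q$ arbitrary. For a cuspidal unipotent character sheaf,
let $w$ be the Weyl group element listed in Table~\ref{tab}. Then
$\Sigma$ meets the Bruhat cell $\bB^Fw\bB^F$, and $\zeta=1$ for every
$g_1$ in the intersection.}
\smallskip

The idea is to sum $R_x$ over a double coset of $\bU^F$, where $\bU$ is
the unipotent radical of the Borel subgroup $\bB$. Since $T_w$ is a root
of the central element $T_{w_0}^2$ of the Hecke algebra, the sum is easy
to find:
\[\sum_{g\in\bU^F\dw\bU^F}R_x(g)=q^{\ell(w)/2}\,|\bU^F|.\]
On the other hand, $\Sigma\cap\bU\dw\bU$ consists of finitely many free
$\bU$-orbits. Over a large enough field, they all make the same
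contribution to the sum, and this contribution already has the absolute
value of the right hand side. So there is only one orbit. Back over
$\F_q$, the identity then says that $\zeta=1$.

Several ingredients have appeared before. Bruhat cells and Hecke algebra
traces are used to find such scalars by Hetz \cite{He2}, \cite{He3} and,
for the Coxeter element and together with Steinberg's cross-section
\cite{St}, by Geck \cite[6.5, 7.7]{Ge2}. The link between cuspidal
objects and elliptic elements is due to Lusztig \cite{L3}, \cite{L6}.
The evaluation of traces on roots of $T_{w_0}^2$ goes back to Springer
and to Brou\'e--Michel \cite{BM}. Our geometric lemma is an easy case of
results on generalised Steinberg slices (\cite[\S5]{L4}, \cite{HL},
\cite{Ma}, \cite{Du}), from which we borrow the idea of using powers
of~$w$. Finally, Lusztig has shown that $\Sigma\cap\bB w\bB$ is a single
$\bB$-orbit for suitable elliptic $w$, if $\Sigma$ is distinguished and
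either $\Sigma$ is unipotent or $p$ is good \cite{L5}, \cite{L7}; for
exceptional groups, \cite{L5} relies on a computer calculation with Green
functions. In \cite[\S3]{L6} he deduces a multiplicity one statement from
this homogeneity. We argue in the opposite direction, and get the
homogeneity and the scalar in the same step. As far as I know, this step
is new.

Section~\ref{sec1} states the results that we assume.
Sections~\ref{sec2}--\ref{sec4} contain the proof. Section~\ref{sec5} is
not needed for the theorem; it shows that the particular normalisations
of \cite{Ge2} follow from ours.

\begin{abs} {\bf Notation and conventions.} \label{not}
From now on, $\bG$ has type $G_2$, $F_4$, $E_6$ or $E_7$, and any isogeny
type. Thus $F$ is split, except possibly in type $E_6$. Let
$\bB=\bU\bT$ be an $F$-stable Borel subgroup, with $\bT$ an $F$-stable
maximal torus. Let $\Phi^+$ be the set of positive roots, $N=|\Phi^+|$,
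and let $\bW$ be the Weyl group, with length function $\ell$ and longest
element $w_0$. The simple roots $\alpha_i$ and reflections $s_i$ are
numbered as in \cite{Bou}. We write $\dw$ for a representative of
$w\in\bW$ in $N_\bG(\bT)$, and ${}^gH=gHg^{-1}$. Characters are complex
valued. The Hecke algebra of $(\bG^F,\bB^F)$ has the standard basis
$\{T_w\mid w\in\bW^F\}$. We fix a square root $q^{1/2}$; then each
$\phi\in\Irr(\bW^F)$ determines a character $\phi^{(q)}$ of this algebra
and a constituent $[\phi]$ of $\Ind_{\bB^F}^{\bG^F}(1)$.
\end{abs}

\section{Characteristic functions and elements of the Weyl group}
\label{sec1}

\begin{abs} {\bf Almost characters.} \label{alm}
Suppose first that $F$ is split. Lusztig \cite[4.23, 4.24]{L1} labels the
unipotent characters $\rho_x$ and the unipotent almost characters $R_x$
by the same finite set, which contains $\Irr(\bW)$. For
$\phi\in\Irr(\bW)$, his formulae give
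\begin{equation*}
\langle R_x,[\phi]\rangle=\Delta(x)\langle\rho_x,R_\phi\rangle,\tag{a}
\end{equation*}
and this is $0$ unless $[\phi]$ is in the family of $\rho_x$. We only
consider the labels $x$ for which $\rho_x$ is cuspidal. For these,
$\Delta(x)=-1$ in type $E_7$ and $\Delta(x)=1$ otherwise. They are listed
in Table~\ref{tab}, together with the degree polynomials $D_x$ of the
$\rho_x$; see \cite[\S13.9]{Ca}. ($\Phi_n$ is the $n$-th cyclotomic
polynomial in $q$, and $\theta$ is a primitive third root of unity.)

If $F$ is not split, the almost characters involve a choice of
normalisation. We make the same choice as \cite[5.6]{Ge2}, which follows
\cite[4.19]{L1}:
\begin{equation*}
R_{(g_3,\theta^{\pm1})}=\tfrac13\bigl([\phi_{12,4}]-[\phi_{6,6}']-
[\phi_{6,6}'']+{}^2\!E_6[1]+2\cdot{}^2\!E_6[\theta^{\pm1}]-
{}^2\!E_6[\theta^{\mp1}]\bigr).\tag{b}
\end{equation*}
Here $\bW^F$ has type $F_4$, and the last three characters are cuspidal.
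\end{abs}

\begin{table}[htbp] \caption{The cuspidal labels and the elements $w$,
of order $m$} \label{tab}
\begin{center}\small
$\renewcommand{\arraystretch}{1.3}
\begin{array}{clllccc} \hline
\bG & x & \rho_x & D_x & w & m & \ell(w)\\ \hline
G_2 & (g_2,\varepsilon) & G_2[-1] & \frac12q\Phi_1^2\Phi_3 & c & 6 & 2\\
& (g_3,\theta^{\pm1}) & G_2[\theta^{\pm1}] & \frac13q\Phi_1^2\Phi_2^2
& c & 6 & 2\\
& (1,\varepsilon) & G_2[1] & \frac16q\Phi_1^2\Phi_6 & c^2 & 3 & 4\\ \hline
F_4 & (g_3,\theta^{\pm1}) & F_4[\theta^{\pm1}] &
\frac13q^4\Phi_1^4\Phi_2^4\Phi_4^2\Phi_8 & c & 12 & 4\\
& (g_4,\pm\ii) & F_4[\pm\ii] &
\frac14q^4\Phi_1^4\Phi_2^4\Phi_3^2\Phi_6^2 & c & 12 & 4\\
& (g_2,\varepsilon) & F_4[-1] &
\frac14q^4\Phi_1^4\Phi_3^2\Phi_4^2\Phi_{12} & b & 8 & 6\\
& (g_2',\varepsilon) & F_4^{\rm I}[1] &
\frac18q^4\Phi_1^4\Phi_3^2\Phi_8\Phi_{12} & c^2 & 6 & 8\\
& (1,\lambda^3) & F_4^{\rm II}[1] &
\frac1{24}q^4\Phi_1^4\Phi_6^2\Phi_8\Phi_{12} & b^2 & 4 & 12\\ \hline
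E_6 & (g_3,\theta^{\pm1}) & E_6[\theta^{\pm1}] &
\frac13q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8 & c & 12 & 6\\ \hline
E_7 & (g_2,1),(g_2,\varepsilon) & E_7[\pm\xi] &
\frac12q^{11}\Phi_1^7\Phi_3^3\Phi_4^2\Phi_5\Phi_7\Phi_8\Phi_9\Phi_{12}
& c & 18 & 7\\ \hline
\end{array}$
\end{center}
\end{table}

\begin{abs} {\bf Cuspidal unipotent character sheaves.} \label{cs}
Let $\Sigma$ be an $F$-stable conjugacy class, $g_1\in\Sigma^F$ and
$d=\dim C_\bG(g_1)$. Put $A_\bG(g_1)=C_\bG(g_1)/C_\bG^\circ(g_1)$. For
$a\in A_\bG(g_1)$, let $(g_1)_a=yg_1y^{-1}$, where $y^{-1}F(y)\in
C_\bG(g_1)$ represents~$a$. Every element of $\Sigma^F$ is
$\bG^F$-conjugate to some $(g_1)_a$. For an $F$-invariant linear
character $\psi$ of $A_\bG(g_1)$, let $\chi_{g_1,\psi}$ be the class
function which vanishes outside $\Sigma^F$ and has the value
$q^{d/2}\psi(a)$ at $(g_1)_a$. We assume the following results, which are
also the starting point of \cite{Ge2}.
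\begin{itemize}
\item[(a)] Each cuspidal unipotent character sheaf is $F$-stable. It is,
up to shift, the extension by zero of a local system of rank one on a
conjugacy class $\Sigma$; this local system corresponds to a character
$\psi$ as above. As the sheaf varies, $d$ takes the values
\[ G_2\colon\ 2,2,2,4;\qquad F_4\colon\ 4,4,4,4,6,8,12;\qquad
E_6\colon\ 6,6;\qquad E_7\colon\ 7,7.\]
\item[(b)] There is a bijection between these sheaves and the labels $x$
in Table~\ref{tab} such that $R_x=\zeta\chi_{g_1,\psi}$, with
$|\zeta|=1$.
\end{itemize}
See \cite[\S\S20--21]{L2} and \cite[I, \S\S6--7; II, \S\S4--5]{Sh2}. The
restrictions on $p$ in these papers are removed by \cite{L6}. If the
centre is disconnected, then both the sheaves and the almost characters
are pulled back from the adjoint group; see \cite[20.3--20.5]{L2}. We do
not need to know which sheaf belongs to which label. Note that, if
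$\zeta=1$ for $g_1$, then $\zeta=\psi(a)$ for $(g_1)_a$. So one base
point determines the scalar for all others.
\end{abs}

\begin{abs} {\bf The elements $w$.} \label{ww}
In types $G_2$, $F_4$, $E_6$, $E_7$, let $c$ be the Coxeter element
\[ s_1s_2,\qquad s_1s_3s_2s_4,\qquad s_1s_4s_6s_2s_3s_5,\qquad
s_1s_4s_6s_2s_3s_5s_7,\]
respectively. It is $F$-stable. Its order $h$ is even, and
$c^{h/2}=w_0$ with $N=\ell(c)h/2$; see \cite[V, \S6]{Bou}. In type $F_4$,
we also need $b=s_1s_2s_3s_2s_3s_4$. Its square maps
$\alpha_1,\ldots,\alpha_4$ to
\[\alpha_1{+}2\alpha_2{+}4\alpha_3{+}2\alpha_4,\quad
-\alpha_2{-}2\alpha_3,\quad \alpha_2{+}\alpha_3,\quad
-\alpha_1{-}2\alpha_2{-}2\alpha_3{-}\alpha_4.\]
It follows that $b^4=-1=w_0$, and so $\ell(b^i)=6i$ for $i\leq4$. Each
$w$ in Table~\ref{tab} now has the following properties, where $m$ is its
order and $\omega=e^{2\pi\ii/m}$.
\begin{itemize}
\item[(a)] $1$ is not an eigenvalue of $w$, and $w$ has an
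$\omega$-eigenvector which is not orthogonal to any root.
\item[(b)] $m\ell(w)=2N$, and $T_w^m=T_{w_0}^2$ in the generic Hecke
algebra.
\item[(c)] We can write $w=w'w''$ and $w_0=w^jw'$, with
$\ell(w)=\ell(w')+\ell(w'')$ and $N=j\ell(w)+\ell(w')$.
\end{itemize}
Indeed, (a) is classical for $c$. It holds for $b$ because the
characteristic polynomial $\Phi_8$ is irreducible over $\mathbb{Q}$. It
passes to the squares in the table, since $-1$ is not an eigenvalue of
$b$ or $c$ in types $G_2$, $F_4$. Next, (b) follows from
$T_c^{h/2}=T_{w_0}$ and $T_b^4=T_{w_0}$. In (c), take $j=m/2$ and $w'=1$
if $m$ is even; if $m=3$, take $j=1$ and $w'=w''=c$.
\end{abs}

\section{Conjugacy classes and Bruhat cells} \label{sec2}

Let $w$ be as in Table~\ref{tab}, with any representative $\dw$. The
Frobenius map plays no role in this section. By \S\ref{ww}(a), the group
$\bT^w=C_\bT(\dw)$ is finite.

\begin{lem} \label{geom}
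Let $\Sigma$ be a conjugacy class of codimension $d$ in $\bG$ which meets
$\bB w\bB$.
\begin{itemize}
\item[(a)] The group $\bU$ acts freely on $\bB w\bB$ by conjugation.
\item[(b)] We have $d\leq\ell(w)$. If $d=\ell(w)$, then
$\Sigma\cap\bU\dw\bU$ is a finite union of $\bU$-orbits.
\end{itemize}
\end{lem}

\begin{proof}
Let $\fb\subseteq\fg$ be the Lie algebras of $\bB$ and $\bG$. We first
show that
\begin{equation*}
C_\bU(g)=\{1\}\qquad\mbox{and}\qquad (1-\Ad g)\fg+\fb=\fg\qquad
\mbox{for all $g\in\bB w\bB$}.\tag{$*$}
\end{equation*}
After conjugating by $\bB$, we may assume that $g\in\dw\bB$. Let
$w',w'',j$ be as in \S\ref{ww}(c). Since the lengths in $w=w'w''$ add, we
have
\[\Phi^+\cap w\Phi^+\;\subseteq\; w'\Phi^+\;\subseteq\;
\Phi^+\cup w\Phi^+.\]
Hence $\bU\cap{}^g\bU\subseteq{}^{\dw'}\bU$ and $\Ad(\dw')\fb\subseteq
\fb+\Ad(g)\fb$. Since the lengths in $w_0=w^jw'$ add, the element
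$y=g^j\dw'$ lies in $\bB w_0\bB$. Hence $\bU\cap{}^y\bU=\{1\}$ and
$\fb+\Ad(y)\fb=\fg$.

Now $C_\bU(g)$ lies in $\bU\cap{}^g\bU$, so in ${}^{\dw'}\bU$.
Conjugating by $g^j$, we see that it lies in ${}^y\bU$, and so it is
trivial. Similarly, the space $(1-\Ad g)\fg+\fb$ is stable under $\Ad g$,
as is any subspace containing $(1-\Ad g)\fg$. So it contains
$\Ad(\dw')\fb$, then $\Ad(y)\fb$, and thus equals $\fg$. This proves
($*$) and~(a).

Let $Y=\Sigma\cap\bB w\bB$ and $g\in Y$. After right translation, the
tangent spaces at $g$ of $\Sigma$ and of $\bB w\bB$ contain
$(1-\Ad g)\fg$ and $\fb$, respectively. By ($*$), these two smooth
varieties meet transversally, and so
\[\dim Y=\dim\bB w\bB-d=\dim\bB+\ell(w)-d.\]
The cell $\bB w\bB$ is the disjoint union of the sets $\bU n\bU$, for
$n\in\bT\dw$. The endomorphism $t\mapsto t\dw t^{-1}\dw^{-1}$ of $\bT$
has the finite kernel $\bT^w$, so it is surjective. Hence $\bB$ permutes
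these sets transitively by conjugation, and the stabiliser of each is
$\bU\bT^w$. By (a), it follows that $C_\bB(g)$ embeds into $\bT^w$. So
every $\bB$-orbit in $Y$ has dimension $\dim\bB$, which gives
$d\leq\ell(w)$. If $d=\ell(w)$, then every orbit is dense in a component
of $Y$, and there are only finitely many orbits. Each of them meets
$\bU\dw\bU$ in one $\bU\bT^w$-orbit, that is, in finitely many
$\bU$-orbits.
\end{proof}

\section{On the sum of an almost character over a double coset}
\label{sec3}

Let $x$ be a label in Table~\ref{tab}, let $w$ be the corresponding
element, and assume that $F(\dw)=\dw$. By the Bruhat decomposition, we
have $(\bU\dw\bU)^F=\bU^F\dw\bU^F$, and this set has $q^{\ell(w)}|\bU^F|$
elements.

\begin{lem} \label{aver}
Let $\rho$ be a unipotent character of $\bG^F$. Then
$\sum_{g\in\bU^F\dw\bU^F}\rho(g)$ equals $|\bU^F|\,\phi^{(q)}(T_w)$ if
$\rho=[\phi]$, and it equals $0$ if $\rho$ does not occur in
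$\Ind_{\bB^F}^{\bG^F}(1)$.
\end{lem}

\begin{proof}
Let $V$ afford $\rho$, and let $e_\bU,e_\bB\in\C\bG^F$ be the averaging
idempotents of $\bU^F$ and $\bB^F$. A unipotent character cannot occur in
$\Ind_{\bB^F}^{\bG^F}(\lambda)$ for $1\neq\lambda\in\Irr(\bT^F)$; see
\cite[6.3]{DL}. So $\bT^F$ acts trivially on $e_\bU V$, that is, $e_\bU$
and $e_\bB$ act in the same way on $V$. The sum of the elements of
$\bU^F\dw\bU^F$ is $|\bU^F|q^{\ell(w)}e_\bU\dw e_\bU$. It therefore acts
on $V$ as $|\bU^F|q^{\ell(w)}e_\bB\dw e_\bB=|\bU^F|T_w$. Now take traces.
\end{proof}

\begin{prop} \label{mass}
We have $\displaystyle\sum_{g\in\bU^F\dw\bU^F}R_x(g)=
q^{\ell(w)/2}\,|\bU^F|$.
\end{prop}

\begin{proof}
By Lemma~\ref{aver}, the assertion is that
$\sum_\phi\langle R_x,[\phi]\rangle\,\phi^{(q)}(T_w)=q^{\ell(w)/2}$.

Let $F$ be split, and consider the generic Hecke algebra with parameter
$v^2$. In the representation labelled by $\phi$, the element $T_{w_0}^2$
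acts as the scalar $v^{2(2N-a-A)}$, where $a$ and $A$ are the valuation
and the degree of the degree polynomial of $[\phi]$; see
\cite[\S9.2]{GP}, \cite[\S4]{BM}. These two numbers are constant on
families \cite[4.26]{L1}. For the family of $\rho_x$, the table shows
that $a+A=N$, so the scalar is $v^{2N}$. By \S\ref{ww}(b), the operator
$v^{-\ell(w)}T_w$ then has finite order. Its trace is therefore
independent of $v$, and we find it by setting $v=1$. Thus
\begin{equation*}
\phi^{(q)}(T_w)=q^{\ell(w)/2}\phi(w)\qquad\mbox{whenever
$\langle R_x,[\phi]\rangle\neq0$}.\tag{a}
\end{equation*}
Let $P_\phi$ be the fake degree of $\phi$. We have $D_x=\sum_\phi\langle
\rho_x,R_\phi\rangle P_\phi$, because the regular character is uniform.
By \S\ref{ww}(a) and Springer's theorem \cite[4.5]{Sp}, we also have
$\phi(w)=P_\phi(\omega)$. So \S\ref{alm}(a) gives
\begin{equation*}
\sum_\phi\langle R_x,[\phi]\rangle\,\phi(w)=\Delta(x)D_x(\omega).\tag{b}
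\end{equation*}
It remains to substitute $\omega$ into the polynomials of
Table~\ref{tab}. Outside type $E_7$, the result is~$1$. Indeed, $D_x
(\omega)$ is $\omega^{N/2}$ times a polynomial in $t=\omega+\omega^{-1}$,
and $t=-1,0,1,\sqrt2,\sqrt3$ for $m=3,4,6,8,12$. For example, for
$F_4[-1]$ we get
\[ D_x(\omega)=\tfrac14\omega^{12}(t-2)^2(t+1)^2t^2(t^2-3)=1.\]
In type $E_7$, the relation $\omega^9=-1$ yields
\[ D_x(\omega)=-\omega^{10}\prod_{i=1,3,5,7}(\omega^i-1)=
-16\sin10^\circ\sin30^\circ\sin50^\circ\sin70^\circ=-1.\]
So (b) equals $1$ in all cases, as required.

Finally, let $F$ be non-split. The generic algebra now has type $F_4$,
with parameter $v^{2\ell(s)}$ for a simple reflection $s$ of $\bW^F$,
where $\ell$ is still the length in $\bW$. Here $T_{w_0}^2$ acts as the
product of the factors $v^{2\ell(s)(1+\phi(s)/\phi(1))}$ along a reduced
word for $w_0$ in $\bW^F$; see \cite[9.2.2]{GP}. The characters
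$\phi_{12,4}$, $\phi_{6,6}'$, $\phi_{6,6}''$ vanish on reflections, so
this scalar is again $v^{2N}$, and (a) follows as before. The element $c$
is a Coxeter element of $\bW^F$, at which the three characters take the
values $1,-1,-1$. By \S\ref{alm}(b), the sum in question is
$\frac13(1+1+1)q^3=q^3$.
\end{proof}

\section{Cuspidal unipotent character sheaves in types $G_2$, $F_4$,
$E_6$, $E_7$} \label{sec4}

\begin{thm} \label{main}
Consider a cuspidal unipotent character sheaf on $\bG$, with $\Sigma$,
$d$, $\psi$, $x$ as in \S\ref{cs}. Let $w$ be the element attached to $x$
in Table~\ref{tab}, and let $F(\dw)=\dw$.
\begin{itemize}
\item[(a)] We have $d=\ell(w)$. The set $\Sigma\cap\bU\dw\bU$ is a single
$\bU$-orbit, and $\Sigma\cap\bU^F\dw\bU^F$ is a single $\bU^F$-orbit.
\item[(b)] For every $g_1\in\Sigma\cap\bB^Fw\bB^F$, we have
$R_x=\chi_{g_1,\psi}$, that is, $\zeta=1$.
\end{itemize}
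\end{thm}

\begin{proof}
Let $X=\Sigma\cap\bU\dw\bU$. Since $R_x$ vanishes outside $\Sigma^F$,
Proposition~\ref{mass} reads
\begin{equation*}
\sum_{g\in X^F}R_x(g)=q^{\ell(w)/2}\,|\bU^F|.\tag{$\dagger$}
\end{equation*}
In particular $X\neq\varnothing$, and so $d\leq\ell(w)$ by
Lemma~\ref{geom}. This holds for each label $x$. But the list of the
numbers $d$ in \S\ref{cs}(a) coincides with the list of the numbers
$\ell(w)$ in Table~\ref{tab}, so all these inequalities are equalities.
In each type, the elements in the table have distinct lengths. Hence $w$
is determined by $\Sigma$, and ($\dagger$) is available, with the same
$X$, for every power of~$F$.

By Lemma~\ref{geom}, $X$ is a union of finitely many free $\bU$-orbits
$O_1,\ldots,O_n$. Pick a point in each, and pick elements of $\bG$ which
conjugate these points to one another. Let $F'=F^e$ fix all the chosen
elements. Then each $O_i^{F'}$ is a single $\bU^{F'}$-orbit, with
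$|\bU^{F'}|$ points, and all these orbits lie in one conjugacy class of
$\bG^{F'}$. By \S\ref{cs}(b), the almost character of $\bG^{F'}$ which
belongs to our sheaf has absolute value $q^{ed/2}$ on that class. Taking
absolute values in ($\dagger$) for $F'$, we get
\[ n\,q^{ed/2}\,|\bU^{F'}|=q^{ed/2}\,|\bU^{F'}|.\]
So $n=1$.

Now return to $F$. By Lang's theorem, the $F$-stable free orbit $X$ has
rational points, and they form a single $\bU^F$-orbit of size $|\bU^F|$.
This proves (a). It also turns ($\dagger$) into
$R_x(g_1)=q^{d/2}=\chi_{g_1,\psi}(g_1)$ for $g_1\in X^F$. Since every
element of $\bB^Fw\bB^F$ lies in $\bU^F\dw\bU^F$ for some $F$-fixed
representative $\dw$, we obtain~(b).
\end{proof}

\begin{rem}
Our argument uses neither Steinberg's cross-section nor the homogeneity
theorems of \cite{L5}, \cite{L7}. However, for $F_4$ with $p=2$, the
proof of cleanness in \cite{L6}, which enters into \S\ref{cs}, does use
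\cite{L5}. So (a) is not an independent proof of Lusztig's result in
that case.
\end{rem}

\section{On the choice of $g_1\in\Sigma^F$} \label{sec5}

The base points in \cite{Ge2} are described by various group-theoretical
conditions. We now recover the scalars found there.

\begin{abs} {\bf Coxeter elements.}
Let $F$ be split. If the lengths in both $yz$ and $zy$ add, then
$\bB^Fyz\bB^F=\bB^Fy\bB^F\cdot\bB^Fz\bB^F$, and likewise for $zy$. So the
two cells meet the same conjugacy classes of $\bG^F$. Any two Coxeter
elements are linked by a sequence of such moves. Hence, in
Theorem~\ref{main}(b), we may replace $w=c$ by the product of the simple
reflections in any order. This gives the results for $E_7$ and for
$x=(g_4,\pm\ii)$ in \cite[6.5, 7.7]{Ge2}.
\end{abs}

\begin{abs} {\bf Real elements.}
Let $x=(g_3,\theta^{\pm1})$. Then $\psi$ has order $3$, so the values of
$q^{-d/2}R_x$ on $\Sigma^F$ are third roots of unity, by
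Theorem~\ref{main}. As $R_x$ is a rational linear combination of
characters, it takes a real value at any $g_1$ which is $\bG^F$-conjugate
to $g_1^{-1}$. So $\zeta=1$ for every such $g_1\in\Sigma^F$. This gives
\cite[5.5, 5.7, 7.6]{Ge2}.
\end{abs}

\begin{abs} {\bf The remaining sheaves in type $F_4$.} \label{f4}
Let $\bG$ have type $F_4$, with $p\neq2$. We use the following
description of the supporting classes; see \cite[I, \S\S6--7]{Sh2}, and
\cite{Sh1}, \cite{FJ}, \cite{La} for the facts on conjugacy classes. We
write $g=su$ for the Jordan decomposition of $g\in\Sigma$. In each case,
$C_\bG^\circ(g)$ is unipotent.
\begin{itemize}
\item[$d=12$:] $\Sigma$ is the unipotent class $F_4(a_3)$, with
$A_\bG(g)\cong\fS_4$ and $\psi=\sgn$. There is $u_0\in\Sigma^F$ (denoted
by $x_{14}$ in \cite{Sh1}) such that $F$ acts trivially on $A_\bG(u_0)$.
\item[$d=8$:] $C_\bG(s)$ has type $B_4$, and $u$ has Jordan type
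$(5,3,1)$ in $\mathrm{SO}_9$. The group $A_\bG(g)$ is dihedral of order
$8$, and $\psi$ is its sign character, with cyclic kernel. There is
$g_0\in\Sigma^F$ such that $F$ acts trivially on $A_\bG(g_0)$.
\item[$d=6$:] $s$ is an involution, $u$ belongs to $F_4(a_3)$, and
$|A_\bG(g)|=4$.
\item[$d=4$:] For one of the classes, $s$ has order $4$, $C_\bG(s)$ has
type $A_3\times A_1$, and $u$ is regular in $C_\bG(s)$.
\end{itemize}
By Theorem~\ref{main}(a), the first three cases have the labels
$(1,\lambda^3)$, $(g_2',\varepsilon)$, $(g_2,\varepsilon)$, in this
order. We shall use two general observations.
\begin{itemize}
\item[(a)] If $F$ acts trivially on $A_\bG(g_0)$ and $g=(g_0)_a$, then
$A_\bG(g)^F$ is identified with the centraliser of $a$ in $A_\bG(g_0)$.
\item[(b)] If $g\in\Sigma\cap\bB^Fw\bB^F$, then $C_\bB(g)\cong\bT^w$,
compatibly with $F$. This group embeds into $A_\bG(g)$, and $\psi$ is
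trivial on its image.
\end{itemize}
Here (a) is standard. In (b), the projection $C_\bB(g)\rightarrow\bT^w$
is injective by Lemma~\ref{geom}(a). It is surjective because $\bT^w$
stabilises the $\bU$-orbit of $g$, by Theorem~\ref{main}(a). So
$C_\bB(g)$ has order prime to $p$ and meets $C_\bG^\circ(g)$ trivially.
If $a$ comes from $C_\bB(g)$, then Lang's theorem for $\bB$ lets us take
$g_a\in\bB^Fw\bB^F$, and Theorem~\ref{main}(b) gives $\psi(a)=1$.
\end{abs}

\begin{prop}[cf.\ {\cite[7.8, 7.10, 7.11]{Ge2}}]
In the setting of \S\ref{f4}, the following hold.
\begin{itemize}
\item[(a)] For $x=(1,\lambda^3)$ and $g_1=u_0$, we have $\zeta=1$.
\item[(b)] For $x=(g_2',\varepsilon)$ and $g_1=g_0$, we have $\zeta=1$.
\item[(c)] For $x=(g_2,\varepsilon)$ and any $g_1\in\Sigma^F$, we have
$\zeta=\sgn(a)$, where $a\in\fS_4$ is such that $g_1^2$ is
$\bG^F$-conjugate to $(u_0)_a$.
\end{itemize}
\end{prop}

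\begin{proof}
Since $b^4=-1$, the character lattice of $\bT$ is free of rank $1$ over
$\Z[b]\cong\Z[e^{\pi\ii/4}]$, and free of rank $2$ over
$\Z[b^2]\cong\Z[\ii]$. So $\bT^b\cong\Z/2\Z$ and
$\bT^{b^2}\cong(\Z/2\Z)^2$. As $q$ is odd, $F$ acts trivially on both
groups.

(a) Let $g=(u_0)_a$ lie in $\bB^Fb^2\bB^F$. By \S\ref{f4}(a) and (b), the
element $a$ centralises a four-group of even permutations. That subgroup
is its own centraliser in $\fS_4$, so $a$ is even. Hence
$R_x(u_0)=R_x(g)=q^6$.

(b) Take $su\in\bB^Fc\bB^F$ in the class with $d=4$ described above, and
put $g=s^2u^2\in\bB^Fc^2\bB^F$. The group $C_\bG(s^2)$ has type $B_4$,
and its subgroup $C_\bG(s)$ is the inverse image of $\mathrm{SO}_6\times
\mathrm{SO}_3$. So $u^2$ has Jordan type $(5,3,1)$. Thus $g\in\Sigma$,
and $R_x(g)=q^4$ by Theorem~\ref{main}. Now $s$ gives an $F$-fixed
element of order $4$ in $A_\bG(g)$. If $g=(g_0)_a$, then $a$ centralises
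an element of order $4$, by \S\ref{f4}(a), and so $a\in\ker\psi$. Hence
$R_x(g_0)=R_x(g)=q^4$.

(c) Take $g=su\in\Sigma\cap\bB^Fb\bB^F$. Then $g^2=u^2$ lies in
$F_4(a_3)\cap\bB^Fb^2\bB^F$. Let $\iota\colon A_\bG(g)\rightarrow
A_\bG(g^2)=A_\bG(u)\cong\fS_4$ be the natural map. For $z\in A_\bG(g)$,
we have $(g_z)^2=(g^2)_{\iota(z)}$, so Theorem~\ref{main} gives
\[ R_x(g_z)=q^3\psi(z)\qquad\mbox{and}\qquad
R_{(1,\lambda^3)}\bigl((g_z)^2\bigr)=q^6\sgn(\iota(z)).\]
In view of (a), it suffices to show that $\psi=\sgn\circ\,\iota$. By
\S\ref{f4}(b), both characters are trivial on the image of
$C_\bB(g)\subseteq C_\bB(g^2)$, which has index $2$ in $A_\bG(g)$. So we
only need to see that both are non-trivial. For $\psi$, this follows from
$\langle R_x,1\rangle=0$. Next, $s$ is an involution and $C_\bG^\circ(u)$
is a locally finite $p$-group. By coprime action, the image of $\iota$ is
the full centraliser of the image of $s$ in $\fS_4$. Since this has order
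at most $4$, the image of $s$ is a transposition, and $\sgn\circ\,\iota$
is non-trivial.
\end{proof}

\end{document}
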